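\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\spn}{span}

\newcommand{\axiom}[1]{\mathsf{#1}}
\newcommand{\CH}{\axiom{CH}}
\newcommand{\PFA}{\axiom{PFA}}
\newcommand{\MA}{\axiom{MA}}
\newcommand{\ZFC}{\axiom{ZFC}}
\newcommand{\CDH}{\axiom{CDH}}
\newcommand{\Ca}{\mathbf{C}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\gen}[1]{\langle #1 \rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{conj}[thm]{Conjecture}

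\title{Countable dense homogeneous Bernstein sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A separable space is \emph{countable dense homogeneous}, or $\CDH$, if its autohomeomorphisms act transitively on its countable dense subsets.

In 1989, S. Baldwin and R. Beaudoin obtained a $\CDH$ Bernstein set from a fragment of Martin's Axiom, and it has remained open whether such a set exists in $\ZFC$. We prove that it does. In fact, the Cantor group has a Bernstein subgroup all of whose finite powers are $\CDH$. This refutes the conjecture of Agostini, Medini and Zdomskyy that every non-discrete Baire $\CDH$ group contains a Cantor set. The method also gives, again in $\ZFC$, a homogeneous $\CDH$ Bernstein set whose square is not $\CDH$, a rigid Bernstein set whose square is $\CDH$, and a Baire $\CDH$ group which is not completely Baire.
\end{abstract}

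\maketitle

\section{Introduction}

\subsection{Foreword}

Cantor's back-and-forth argument shows that all countable dense subsets of the real line are placed in it in the same way. The argument produces a homeomorphism as a limit, and so it relies on completeness. It is natural to wonder how much completeness is really needed.

Bernstein sets are the obvious test case. They satisfy the Baire Category Theorem, as do all of their closed subspaces, and yet each of their compact subsets is countable. One builds them by deciding the membership of points in continuum many steps. The trouble is that a homeomorphism introduced at a late step has to respect uncountably many earlier decisions, whereas a back-and-forth construction has only countably many moves. The Continuum Hypothesis makes this conflict disappear and Martin's Axiom resolves it by genericity. We show that it can be resolved without any additional axiom.

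\subsection{Basic notions}

Unless we say otherwise, spaces are separable and metrizable. Following Bennett \cite{Bennett}, a space $X$ is \emph{countable dense homogeneous} ($\CDH$) if for all countable dense $D, E \subseteq X$ there is an autohomeomorphism $h$ of $X$ with $h[D] = E$. A space is \emph{crowded} if it has no isolated points, \emph{completely Baire} if all of its closed subspaces are Baire, and \emph{rigid} if the identity is its only autohomeomorphism. A \emph{Cantor set} is a homeomorphic copy of $2^\omega$. A subset of a crowded Polish space is \emph{Bernstein} if both it and its complement meet every Cantor set in that space. It is well known that Bernstein sets are dense, crowded and completely Baire. We write $\cont = 2^{\aleph_0}$.

By $\Ca$ we denote the Cantor group, that is, $2^\omega$ with addition modulo $2$ in each digit. The subgroup generated by $B \subseteq \Ca$ is $\spn(B)$. We say that $B$ is \emph{independent over} a subgroup $M$ if no non-empty finite subset of $B$ has its sum in $M$. For $x \neq 0$ let $|x| = 2^{-k}$, where $k$ is least with $x(k) = 1$, and let $|0| = 0$. For a tuple $x = (x_0, \dots, x_{n-1}) \in \Ca^n$ we put $|x| = \max_j |x_j|$, $\ran x = \{x_j : j < n\}$ and $x \restriction \ell = (x_j \restriction \ell)_{j<n}$. The distance between $x$ and $y$ is $|x+y|$. Note that $|x+y| \leq \max(|x|,|y|)$, with equality if $|x| \neq |y|$.

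\subsection{The Bernstein set problem}

Baldwin and Beaudoin \cite{BaldwinBeaudoin} showed that Martin's Axiom for countable posets yields a $\CDH$ Bernstein subset of $\mathbb{R}$. Fitzpatrick and Zhou \cite{FitzpatrickZhou} gave a construction from $\CH$. This left the following problem, cf. the survey \cite{HrusakvanMill}.

\begin{quest}\label{q:main}
Does $\ZFC$ prove that there is a $\CDH$ Bernstein set?
\end{quest}

Among topological groups, examples of this kind were expected not to exist at all.

\begin{conj}[Agostini, Medini and Zdomskyy \cite{AMZ}]\label{conj:AMZ}
Every crowded Baire $\CDH$ topological group contains a Cantor set.
\end{conj}

\subsection{Further background}

Hru\v{s}\'ak and Zamora Avil\'es \cite{HrusakZamora} proved that Borel $\CDH$ spaces are Polish. The first non-Polish example in $\ZFC$ is due to Farah, Hru\v{s}\'ak and Mart\'inez Ranero \cite{FHM}. It is a $\lambda$-set,\footnote{A \emph{$\lambda$-set} is a space whose countable subsets are all $G_\delta$.} and it is meager in itself. Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{HHvM} showed that many $\lambda$-sets are $\CDH$, and obtained Baire examples by passing to complements of suitable ones. These complements are completely Baire and contain Cantor sets. A non-Polish $\CDH$ group was constructed in $\ZFC$ in \cite{AMZ}, once more by means of $\lambda$-sets.

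Concerning products, Medini \cite{Medini} used $\MA$ to construct a zero-dimensional $\CDH$ space whose square is not $\CDH$, and remarked that it can be made a homogeneous Bernstein set. He asked about higher powers, and about homogeneous and completely Baire examples. Hevessy \cite{Hevessy} found a zero-dimensional $\CDH$ space with a non-$\CDH$ square in $\ZFC$, using $\lambda$-sets. In \cite{HHvM} there is a $\lambda$-set whose finite powers are $\CDH$ while its countable power is not. The last assertion comes from a theorem of Hern\'andez-Guti\'errez \cite{HG}: if $X$ is crowded and $X^\omega$ is $\CDH$, then $X$ contains a Cantor set. In particular, the countable power of a Bernstein set is never $\CDH$.

\subsection{This paper}

All of our results are theorems of $\ZFC$. The main one is Theorem~\ref{thm:main}: there is a Bernstein subgroup of $\Ca$ all of whose finite powers are $\CDH$. It answers Question~\ref{q:main} and refutes Conjecture~\ref{conj:AMZ}, see Corollary~\ref{cor:main}. To our knowledge, not even a consistent counterexample to the conjecture was known.

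We take the plan of the proof from the construction of a real Hagendorf order by Schilhan and Weinert \cite[Section 4]{SchilhanWeinert}. They enlarge three objects simultaneously: a set of reals, a set of forbidden values, and a stock of maps obtained by back-and-forth. A new point has to avoid certain equations given by words in these maps, and a new map is built with a view to all words in which it will occur. Recursions that close a set under chosen maps have a long history, and in the present subject they appear in \cite{BaldwinBeaudoin} and \cite{Medini}.

In \cite{SchilhanWeinert} the equations are avoided by Baire category, which is possible because only countably many words are present at a time, or because $\PFA$ holds. Our contribution is a class of maps for which counting can replace category. They have the form $x \mapsto x + \rho(x)$, where $\rho$ is an injective contraction whose range branches only at levels from a prescribed set $S \subseteq \omega$. Different maps receive almost disjoint sets $S$. This makes the values of all the $\rho$'s linearly independent, up to a small set of exceptions, although each map is built without any knowledge of the others. The maps are constructed in Section~\ref{sec:skew}, and the closure operations they generate are analysed in Section~\ref{sec:small}.

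Section~\ref{sec:group} contains the proof of the main theorem and a variant which is Baire but not completely Baire. In Section~\ref{sec:powers} we combine the method with a diagonalization against unwanted maps. We obtain Bernstein sets $X$ for which the set of finite $n \geq 1$ such that $X^n$ is $\CDH$ equals $\{1\}$ (Theorem~\ref{thm:square}), or any prescribed final segment $\{m, m+1, \dots\}$ (Theorem~\ref{thm:rigid}).

\section{Skew sets}\label{sec:skew}

For the rest of the paper, fix infinite sets $S_\alpha \subseteq \omega$, $\alpha < \cont$, any two of which have finite intersection.

\subsection{General considerations}

\begin{definition}
A string $s \in 2^{<\omega}$ is a \emph{splitting node} of $P \subseteq \Ca$ if both $s^\frown 0$ and $s^\frown 1$ are initial segments of members of $P$. Given $S \subseteq \omega$, we say that $P$ is \emph{$S$-skew} if for all but finitely many $k$, the set $P$ has at most one splitting node of length $k$, and has none in case $k \notin S$.\footnote{Trees with at most one splitting node on each level are familiar from the partition theory of perfect sets, cf. \cite{Blass}. For perfect independent sets, and for the kind of fusion used in Lemma~\ref{lem:cantor}, see \cite{Mycielski}.}
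\end{definition}

\begin{lemma}\label{lem:count}
Let $\alpha < \cont$ and let $P_\beta$ be $S_\beta$-skew for each $\beta < \alpha$.
\begin{enumerate}
\item $P_\beta \cap P_\gamma$ is finite whenever $\beta \neq \gamma$.
\item For each $c \in \Ca$, at most $|\alpha| + \aleph_0$ finite subsets of $\bigcup_{\beta<\alpha} P_\beta$ have sum $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $P_\beta \cap P_\gamma$ has only finitely many splitting nodes, which gives (1).

For (2), let $F = \{z_0, \dots, z_{p-1}\}$ be such a subset, listed without repetition. Pick $\beta_i$ with $z_i \in P_{\beta_i}$. Then pick $m$ so large that the strings $z_i \restriction m$ are distinct, the finitely many exceptional levels of each $P_{\beta_i}$ are below $m$, and $S_{\beta_i} \cap S_{\beta_j} \subseteq m$ whenever $\beta_i \neq \beta_j$. Call $\gen{(\beta_i, z_i \restriction m) : i < p}$ the code of $F$. There are at most $|\alpha| + \aleph_0$ codes, so it suffices to show that $F$ is determined by its code.

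Suppose that $\{z_0', \dots, z_{p-1}'\}$ has the same code and the same sum, and let $I = \{ i : z_i \neq z_i'\}$. For $i \in I$, let $k_i \geq m$ be the first digit at which $z_i$ and $z_i'$ differ. Then $z_i \restriction k_i$ is a splitting node of $P_{\beta_i}$, so $k_i \in S_{\beta_i}$. If $k_i = k_j$, it follows that $\beta_i = \beta_j$, then that $z_i \restriction k_i = z_j \restriction k_j$, and finally that $i = j$. Hence the elements $z_i + z_i'$, $i \in I$, have distinct non-zero norms. As their sum is $0$, the set $I$ is empty.
\end{proof}

\begin{lemma}\label{lem:cantor}
Let $S \subseteq \omega$ be infinite and let $Y \subseteq \Ca^n$ be a $G_\delta$ set which is dense in some non-empty open set. Then there is a Cantor set $K \subseteq Y$ such that the map $(x,j) \mapsto x_j$ is injective on $K \times n$ and has $S$-skew range.
\end{lemma}

\begin{proof}
Let $O$ be non-empty and open, and let $O_i$, $i \in \omega$, be dense open subsets of $O$ with $\bigcap_i O_i \subseteq Y$. An $n$-tuple $r$ of strings determines a basic clopen set $[r] \subseteq \Ca^n$. We construct finite sets $R_i$ of such tuples, so that the $n|R_i|$ strings occurring in $R_i$ are distinct and have a common length $\ell_i$. Start with a single tuple $r$ such that $[r] \subseteq O$.

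Given $R_i$, choose distinct numbers $k(r,j) \in S \setminus \ell_i$ for $r \in R_i$ and $j < n$. Replace each $r \in R_i$ by two tuples. The first is $r$, padded with zeros to a length beyond all the chosen numbers. The second differs from the first exactly in digit $k(r,j)$ of the $j$-th string, for each $j<n$. Now lengthen all strings to a common length, in such a way that the corresponding clopen sets lie in $O_i$. This is $R_{i+1}$.

Let $K = \bigcap_i \bigcup_{r \in R_i} [r]$. The passage from $R_i$ to $R_{i+1}$ creates one splitting node of each length $k(r,j)$ and no others, so $K$ is as required.
\end{proof}

\subsection{Continuum many back-and-forth constructions at once}

For a map $h \colon \Ca^n \to \Ca^n$ we write $\rho_h(x) = x + h(x)$.

\begin{definition}\label{def:near}
A bijection $h \colon \Ca^n \to \Ca^n$ is a \emph{near-translation over} $P \subseteq \Ca$ if
\begin{enumerate}
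\item $|\rho_h(x) + \rho_h(y)| \leq \frac12 |x+y|$ for all $x, y \in \Ca^n$,
\item $(x,j) \mapsto \rho_h(x)_j$ is an injection of $\Ca^n \times n$ into $P$.
\end{enumerate}
We call $n$ the \emph{arity} of $h$.
\end{definition}

By (1) and the ultrametric inequality, near-translations are isometries.

\begin{definition}
A \emph{request} of arity $n \geq 1$ is a tuple $(D,E,d^*,e^*)$, where $D, E \subseteq \Ca^n$ are countable and dense, $d^* \in D$, $e^* \in E$, and the $n$ coordinates of $d^* + e^*$ are distinct. A map $h$ \emph{fulfils} it if $h[D] = E$ and $h(d^*) = e^*$.
\end{definition}

\begin{prop}\label{prop:family}
Let $(D,E,d^*,e^*)$ be a request of arity $n$ and let $S \subseteq \omega$ be infinite. Then there are an $S$-skew set $P$ and near-translations $h_t$ over $P$, for $t \in 2^\omega$, such that each $h_t$ fulfils the request and the sets
$$\Lambda_t = \{ \rho_{h_t}(x)_j : x \in \Ca^n \setminus D,\ j < n \}$$
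are pairwise disjoint.
\end{prop}

\begin{proof}
We approximate all the $h_t$ simultaneously by piecewise translations. A \emph{box} is a set $W = T \times U$, where $T \subseteq 2^\omega$ and $U \subseteq \Ca^n$ are non-empty and clopen. A \emph{stage} consists of a number $\ell$, a partition of $2^\omega \times \Ca^n$ into finitely many boxes $W = T_W \times U_W$, a vector $b_W \in \Ca^n$ for each box, and, for some of the boxes, an \emph{anchor} $d_W \in U_W \cap D$ with $d_W + b_W \in E$. We require that
\begin{enumerate}[label=(\roman*)]
\item the boxes $T_W \times (U_W + b_W)$ also partition $2^\omega \times \Ca^n$,
\item membership of $x$ in any $U_W$ depends only on $x \restriction \ell$,
\item the strings $(b_W)_j \restriction \ell$ are distinct for distinct pairs $(W,j)$.
\end{enumerate}
The initial stage has a single box, with vector $d^* + e^*$ and anchor $d^*$, and any sufficiently large $\ell$. There are two moves that lead from a stage to another one. Each of them affects only one box $W$.

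\medskip

\underline{Splitting}: Partition $W$ into two boxes $W'$ and $W''$, subject to $T_W \times \{d_W\} \subseteq W'$ if $W$ has an anchor. Choose $k_0 < \dots < k_{n-1}$ in $S$, with $k_0 \geq \ell$ so large that membership in $U_{W'}$ and in $U_{W''}$ depends only on $x \restriction k_0$. The box $W'$ inherits the vector of $W$, and its anchor if there is one. The box $W''$ has no anchor, and its vector arises from $b_W$ by changing digit $k_j$ of the $j$-th coordinate, for each $j < n$. The new value of $\ell$ is $k_{n-1}+1$. Conditions (ii) and (iii) clearly persist, and so does (i), because $U_{W''} + b_{W''} = U_{W''} + b_W$.

\medskip

\underline{Anchoring}: Suppose that $W$ has no anchor, and that $d \in U_W \cap D$ and $e \in E$ satisfy $(d+e) \restriction \ell = b_W \restriction \ell$. Replace $b_W$ by $d+e$ and make $d$ the anchor of $W$. By (ii) the set $U_W + b_W$ does not change, so we have a stage again.

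\medskip

Call a stage \emph{$k$-fine} if every $U_W$ has diameter at most $2^{-k}$, and so does $T_W$ for every box $W$ without an anchor. Any stage can be made $k$-fine by finitely many splittings: first cut each anchored box down around its anchor, and then subdivide the boxes without anchors. This does not change the set of pairs $(d_W,b_W)$ belonging to anchored boxes.

We proceed in rounds $i \in \omega$. The even rounds attend to the points of $D$ and the odd rounds to those of $E$, one point at a time.

To attend to $d \in D$, choose $k \geq i$ such that all present anchors other than $d$ have distance more than $2^{-k}$ from $d$, and make the stage $k$-fine. Every box $W$ with $d \in U_W$ now has either anchor $d$ or no anchor. Anchor each box of the second kind at $d$, which is possible as $E$ is dense.

To attend to $e \in E$, choose $k \geq i$ such that all present points $d_W + b_W$ other than $e$ have distance more than $2^{-k}$ from $e$, and make the stage $k$-fine. Every box $W$ with $e \in U_W + b_W$ now either satisfies $d_W + b_W = e$ or has no anchor. For each box of the second kind, pick $d \in D$ with $d \restriction \ell = (e + b_W) \restriction \ell$. Then $d \in U_W$ by (ii), and we anchor $W$ using $d$ and $e$.

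This finishes the construction. There are infinitely many splittings, so $\ell$ tends to infinity. If $(t,x) \in W$ at a stage with parameter $\ell$, then the vectors of all later boxes containing $(t,x)$ agree with $b_W$ below $\ell$. Hence these vectors converge to some $\rho_t(x)$, and
\begin{equation}\tag{$*$}
\rho_t(x) \restriction \ell = b_W \restriction \ell \quad \text{at every stage, whenever } (t,x) \in W.
\end{equation}
Let $h_t(x) = x + \rho_t(x)$ and let $P$ be the set of all $\rho_t(x)_j$.

If $W$ is anchored and $t \in T_W$, then the vector attached to $(t,d_W)$ never changes again, so $h_t(d_W) = d_W + b_W$. Thus $h_t(d^*) = e^*$. The even rounds give $h_t[D] \subseteq E$, and the odd rounds together with (i) give $E \subseteq h_t[D]$.

Next, fix $t$ and $x \neq y$. By fineness, some splitting separates $(t,x)$ from $(t,y)$. With $k_0$ as in that move, $x \restriction k_0 \neq y \restriction k_0$, while $\rho_t(x) \restriction k_0 = \rho_t(y) \restriction k_0$ by $(*)$ applied right after the move. This is (1) of Definition~\ref{def:near}. So $h_t$ preserves distances. Its range is compact and contains $E$, whence $h_t$ is a bijection. Condition (2) follows from (iii) and $(*)$.

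By $(*)$, a splitting node of $P$ is a splitting node of the finite set of all $(b_W)_j$ at some stage. By (iii), the splitting nodes of that finite set are shorter than $\ell$, and anchoring does not alter them. A splitting move adds exactly one node of each of the lengths $k_0, \dots, k_{n-1} \in S \setminus \ell$. Therefore $P$ is $S$-skew.

Finally, suppose that $s \neq t$ and $\rho_t(x)_j = \rho_s(y)_{j'}$. By (iii) and $(*)$, the points $(t,x)$ and $(s,y)$ share a box at every stage. Let $2^{-i_0}$ be less than the distance between $s$ and $t$. In each round $i \geq i_0$, their common box must be anchored once the stage has been made fine. So it is not subjected to an anchoring move in any of these rounds. Splitting creates no anchors, so the box has the same anchor $d$ in all of them. Then $|x+d| \leq 2^{-i}$ for all $i \geq i_0$, and $x = d \in D$. This shows that $\Lambda_t \cap \Lambda_s = \emptyset$.
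\end{proof}

\section{Small invariant sets}\label{sec:small}

In this section we prepare the single steps of our recursions. Throughout, we are given
\begin{itemize}
\item an ordinal $\alpha < \cont$, and we put $\kappa = |\alpha| + \aleph_0$, so that $\kappa < \cont$,
\item an $S_\beta$-skew set $P_\beta$, possibly empty, for each $\beta < \alpha$,
\item a family $\HH = \{h_\beta : \beta \in J\}$, where $J \subseteq \alpha$ and $h_\beta$ is a near-translation over $P_\beta$, of any arity.
\end{itemize}

An \emph{edge} is a triple $(\beta,u,v)$ with $\beta \in J$ and $h_\beta(u) = v$. Its \emph{ends} are the tuples $u$ and $v$, and its \emph{labels} are the coordinates of $u+v$. A tuple \emph{lies in} $A \subseteq \Ca$ if all its coordinates belong to $A$, and an edge lies in $A$ if both ends do. We call $A$ \emph{invariant} if every edge with an end lying in $A$ lies in $A$. Equivalently, $h[A^n] = A^n$ for each $h \in \HH$, where $n$ is the arity of $h$. We write $\gen{A}$ for the least invariant set containing $A$, and $\gen{A}^+$ for the least invariant subgroup containing $A$. Both have size at most $|A| + \kappa$.

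\subsection{Adding a map}

\begin{definition}\label{def:guard}
A subgroup $M$ of $\Ca$ is a \emph{guard} for $A \subseteq M$ if $|M| \leq \kappa$ and
\begin{enumerate}
\item $P_\beta \cap P_\gamma \subseteq M$ whenever $\beta \neq \gamma$,
\item $B = \bigcup_{\beta<\alpha} P_\beta \setminus M$ is independent over $M$,
\item every edge with a label in $M$ lies in $M$, and if one of its ends lies in $A$, then so does the other.
\end{enumerate}
\end{definition}

Given a guard $M$, we call an edge \emph{inner} if it lies in $M$, and \emph{outer} otherwise. By (3), all labels of outer edges belong to $B$. By (1) and Definition~\ref{def:near}(2), an outer edge of arity $n$ has $n$ distinct labels, and different outer edges have no label in common. Note that a set with a guard need not be invariant.

\begin{lemma}\label{lem:guard}
Let $A, Z \subseteq \Ca$ have size at most $\kappa$ and let $A$ be invariant. Then $A$ has a guard containing $Z$.
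\end{lemma}

\begin{proof}
Start with $A$, $Z$ and the finite sets $P_\beta \cap P_\gamma$, $\beta \neq \gamma$. In $\omega$ steps, close off to a subgroup $M$ which, for each $c \in M$, contains
\begin{itemize}
\item every finite subset of $\bigcup_{\beta<\alpha} P_\beta$ with sum $c$,
\item the coordinates of both ends of every edge which has $c$ as a label.
\end{itemize}
Each $c$ contributes at most $\kappa$ points, by Lemma~\ref{lem:count} and because $c$ labels at most one edge of each $h_\beta$. So $|M| \leq \kappa$. The first clause gives (2). The second clause and the invariance of $A$ give (3).
\end{proof}

\begin{prop}\label{prop:addmap}
Let $A$ and $Z$ be as in Lemma~\ref{lem:guard} and let $(D,E,d^*,e^*)$ be a request of arity $n$ with $D, E \subseteq A^n$. Then there are an $S_\alpha$-skew set $P_\alpha$ and a near-translation $h_\alpha$ over $P_\alpha$ fulfilling the request, such that $A$ has a guard containing $Z$ with respect to $\gen{P_\beta : \beta \leq \alpha}$ and $\HH \cup \{h_\alpha\}$.
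\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:family} with $S = S_\alpha$ to get $P_\alpha$ and the maps $h_t$. By Lemma~\ref{lem:guard}, applied with $\alpha+1$ in place of $\alpha$, there is a guard $M \supseteq Z$ for $A$ with respect to $\gen{P_\beta : \beta \leq \alpha}$ and the old family $\HH$. The sets $\Lambda_t$ are disjoint and $|M| < \cont$, so some $\Lambda_t$ misses $M$. Let $h_\alpha$ be the corresponding map $h_t$. If an edge $(\alpha,u,v)$ has a label in $M$, then $u \in D$ and $v \in E$, so that the edge lies in $A$. Thus (3) of Definition~\ref{def:guard} holds for the new edges too.
\end{proof}

\subsection{Adding points}

For the rest of the section, let $M$ be a guard for $A$, and let $B$ be as in Definition~\ref{def:guard}.

\begin{definition}
A finite set $F \subseteq \Ca$ is \emph{free} if it is independent over the subgroup generated by $M$ and the labels of all edges lying in $\gen{M \cup F}^+$.
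\end{definition}

The empty set is free. There are two further sources of free sets.

\begin{lemma}\label{lem:free}\leavevmode
\begin{enumerate}
\item For all but at most $\kappa$ many $x \in \Ca$, the set $\{x\}$ is free.
\item If $\beta \in \alpha \setminus J$, then every finite subset of $P_\beta \setminus M$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), define \emph{words} to be the members of the least set of functions $\Ca \to \Ca$ which contains the identity and the constants with value in $M$, is closed under sums, and contains
$$x \mapsto h^{\pm 1}(w_0(x), \dots, w_{n-1}(x))_j$$
whenever it contains $w_0, \dots, w_{n-1}$, $h \in \HH$ has arity $n$, and $j < n$. There are at most $\kappa$ words, and $\gen{M \cup \{x\}}^+$ is the set of their values at $x$. All words are $1$-Lipschitz, by the ultrametric inequality and since $\HH$ consists of isometries.

Let $\Sigma$ be the set of all finite sums of constants from $M$ and functions of the form
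$$x \mapsto \rho_h(w_0(x), \dots, w_{n-1}(x))_j,$$
where $h \in \HH$ and the $w_i$ are words. If $\{x\}$ is not free, then $x = \sigma(x)$ for some $\sigma \in \Sigma$. But each $\sigma \in \Sigma$ is $\frac12$-Lipschitz, again by the ultrametric inequality, and so has at most one fixed point. As $|\Sigma| \leq \kappa$, we are done.

For (2), all labels belong to $\bigcup_{\gamma \in J} P_\gamma \subseteq M \cup (B \setminus P_\beta)$, and $B$ is independent over $M$.
\end{proof}

The next proposition says that closing off $A$ together with a free set produces no new elements of $M$. Its last part will only be needed for Theorem~\ref{thm:rigid}.

\begin{prop}\label{prop:closure}
Let $F$ be free and let $L$ be the set of labels of outer edges lying in $\gen{M \cup F}^+$.
\begin{enumerate}
\item If $A$ is a subgroup, then $\gen{A \cup F}^+ \subseteq A + \spn(F \cup L)$ and $\gen{A \cup F}^+ \cap M = A$.
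\item In any case, $\gen{A \cup F} \cap M = A$.
\item Suppose that all maps in $\HH$ have arity at least $m$, and that $R \subseteq \gen{A \cup F}$ has fewer than $m$ elements. Then $F \cap \gen{A \cup R} \subseteq R$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $N = \gen{M \cup F}^+$. Since $F$ is free and $L \subseteq B$, the sets $F$ and $L$ are disjoint and $F \cup L$ is independent over $M$.

(1) The subgroup $V = A + \spn(F \cup L)$ is contained in $N$ and satisfies $V \cap M = A$. So it is enough to see that $V$ is invariant. An edge with an end lying in $V$ lies in $N$. If it is outer, then its labels are in $L$, so the other end lies in $V$. If it is inner, then the given end lies in $V \cap M = A$, and the other end lies in $A$ by Definition~\ref{def:guard}(3).

(2) We generate $\gen{A \cup F}$ one edge at a time. Let $A_0 = A \cup F$ and take unions at limits. If $A_\xi$ is not invariant, choose an edge $\varepsilon_\xi$ with one end $u^\xi$ that lies in $A_\xi$ and one end $v^\xi$ that does not,\footnote{Either of the two may be the argument of the map.} and let $A_{\xi+1} = A_\xi \cup \ran v^\xi$. The process stops at some $\theta$, with $A_\theta = \gen{A \cup F} \subseteq N$. Let $L_\xi$ be the set of labels of the edges $\varepsilon_\eta$, $\eta < \xi$, and let $V_\xi = M + \spn(F \cup L_\xi)$. Clearly $A_\xi \subseteq V_\xi$.

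We show by induction that $A_\xi \cap M = A$ and that $\varepsilon_\eta$ is outer for all $\eta < \xi$. Only the successor step needs an argument. If $\varepsilon_\xi$ were inner, then $u^\xi$ would lie in $A_\xi \cap M = A$, and then so would $v^\xi$. Thus $\varepsilon_\xi$ is outer. It differs from the earlier edges, as those lie in $A_\xi$. Hence its labels $u^\xi_j + v^\xi_j$ are distinct elements of $L \setminus L_\xi$, and so they are independent over $V_\xi$. Since $u^\xi$ lies in $V_\xi$, the coordinates of $v^\xi$ are distinct and none of them belongs to $V_\xi \supseteq M \cup A_\xi$. This completes the induction.

(3) We keep the notation from (2). We have just seen that the sets $\ran v^\xi$ are pairwise disjoint and miss $A \cup F$. Under the present assumption each has at least $m$ elements. Moreover, every outer edge lying in $A_\theta$ is one of the $\varepsilon_\xi$. Indeed, its labels belong to $L \cap V_\theta$, which equals $L_\theta$ by independence, and different outer edges share no label.

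Let $A'$ be the least superset of $A \cup R$ such that $v^\xi$ lies in $A'$ whenever $u^\xi$ does. Then $A' \subseteq A_\theta$ and
$$A' = A \cup R \cup \bigcup \{ \ran v^\xi : u^\xi \text{ lies in } A' \}.$$
In particular $F \cap A' \subseteq R$, and it remains to check that $A'$ is invariant. An edge with an end lying in $A'$ lies in $A_\theta$. If it is inner, it lies in $A$ by (2). Otherwise it is some $\varepsilon_\xi$, and we need only consider the case that $v^\xi$ lies in $A'$. Some coordinate of $v^\xi$ is outside $A \cup R$, as $|R| < m$. That coordinate belongs to $\ran v^\eta$ for some $\eta$ such that $u^\eta$ lies in $A'$. By disjointness $\eta = \xi$, so $u^\xi$ lies in $A'$.
\end{proof}

\section{A Bernstein group in \texorpdfstring{$\ZFC$}{ZFC}}\label{sec:group}

\subsection{The main construction}

\begin{thm}\label{thm:main}
There is a Bernstein subgroup $X$ of $\Ca$ such that $X^n$ is $\CDH$ for every finite $n \geq 1$. In fact, any countable dense subset of $X^n$ is mapped onto any other by an isometry of $X^n$ onto itself.
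\end{thm}

\begin{proof}
A \emph{task} is either a request or a Cantor set $K \subseteq \Ca$. There are $\cont$ tasks. List them in order type $\cont$ so that each appears cofinally often. We construct an increasing sequence $\gen{X_\alpha, Z_\alpha, \HH_\alpha : \alpha < \cont}$ and sets $P_\alpha$, $\alpha < \cont$, such that for every $\alpha$,
\begin{itemize}
\item $\gen{P_\beta : \beta < \alpha}$ and $\HH_\alpha$ are as in Section~\ref{sec:small},
\item $X_\alpha$ is a subgroup of $\Ca$ which is invariant with respect to $\HH_\alpha$,
\item $X_\alpha$ and $Z_\alpha$ are disjoint and have size at most $|\alpha| + \aleph_0$.
\end{itemize}
The members of $Z_\alpha$ are the points we have promised to leave out.

Let $X_0$ be a countable dense subgroup and $Z_0 = \HH_0 = \emptyset$. Take unions at limits. At step $\alpha$ we treat the $\alpha$-th task. Objects that we do not mention stay unchanged, and $P_\alpha = \emptyset$ by default.

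\medskip

\underline{Case 1}: The task is a request $(D,E,d^*,e^*)$ of arity $n$. If $D \cup E \not\subseteq X_\alpha^n$, do nothing. Otherwise apply Proposition~\ref{prop:addmap} to $X_\alpha$ and $Z_\alpha$, obtaining $P_\alpha$, $h_\alpha$ and a guard $M \supseteq Z_\alpha$. Let $\HH_{\alpha+1} = \HH_\alpha \cup \{h_\alpha\}$ and let $X_{\alpha+1} = \gen{X_\alpha}^+$, computed with respect to $\HH_{\alpha+1}$. Proposition~\ref{prop:closure}(1), with $F = \emptyset$, gives $X_{\alpha+1} \cap M = X_\alpha$. So $X_{\alpha+1}$ misses $Z_\alpha$.

\medskip

\underline{Case 2}: The task is a Cantor set $K$. By Lemma~\ref{lem:guard}, $X_\alpha$ has a guard $M \supseteq Z_\alpha$. By Lemma~\ref{lem:free}(1), there is $x \in K$ such that $\{x\}$ is free. Let $X_{\alpha+1} = \gen{X_\alpha \cup \{x\}}^+$. It misses $Z_\alpha$ by Proposition~\ref{prop:closure}(1). As $|X_{\alpha+1}| < \cont$, we can pick $z \in K \setminus X_{\alpha+1}$ and put $Z_{\alpha+1} = Z_\alpha \cup \{z\}$.

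\medskip

Let $X = \bigcup_{\alpha<\cont} X_\alpha$. This is a subgroup which misses every $Z_\alpha$, so it is Bernstein by Case 2. Each map $h_\alpha$ that was added, say of arity $n$, restricts to an isometry of $X^n$ onto itself.

Let $D, E \subseteq X^n$ be countable and dense. They are dense in $\Ca^n$, so there are $d^* \in D$ and $e^* \in E$ for which $(D,E,d^*,e^*)$ is a request. Since $\cf(\cont) > \omega$, we have $D \cup E \subseteq X_\alpha^n$ for all large enough $\alpha$. The request is treated at one such $\alpha$, and then $h_\alpha[D] = E$.
\end{proof}

\begin{cor}\label{cor:main}
There is a $\CDH$ Bernstein subset of $\mathbb{R}$, and Conjecture~\ref{conj:AMZ} is false.
\end{cor}

\begin{proof}
The group $X$ of Theorem~\ref{thm:main} is crowded, Baire and $\CDH$, and it contains no Cantor set. This is the second assertion. For the first, choose a countable set $Q \subseteq \Ca \setminus X$ that is dense in $\Ca$. Then $\Ca \setminus Q$ is homeomorphic to $\mathbb{R} \setminus \mathbb{Q}$ (see \cite[Theorem 7.7]{Kechris}). Every Cantor set in $\mathbb{R}$ contains a Cantor set of irrationals, so the image of $X$ under such a homeomorphism is Bernstein in $\mathbb{R}$.
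\end{proof}

\subsection{Omitting a large set}

So far fewer than $\cont$ points were forbidden at any one time. Independence also allows us to forbid almost all of a Cantor set from the outset.

\begin{thm}\label{thm:notCB}
There is a subgroup of $\Ca$ which is Baire but not completely Baire, and all of whose finite powers are $\CDH$.
\end{thm}

\begin{proof}
Let $P_0$ be an $S_0$-skew Cantor set, as provided by Lemma~\ref{lem:cantor}. We run the previous recursion from $\alpha = 1$ on, starting with $Z_1 = \HH_1 = \emptyset$ and a countable dense subgroup $X_1$ such that $X_1 \cap P_0$ is dense in $P_0$. Requests are treated as before.

In place of the Cantor sets, we list the $G_\delta$ sets $Y \subseteq \Ca$ that are dense in some non-empty open set. To treat $Y$ at step $\alpha$, let $P_\alpha \subseteq Y$ be an $S_\alpha$-skew Cantor set. Take a guard $M$ for $X_\alpha$ with respect to $\gen{P_\beta : \beta \leq \alpha}$ and $\HH_\alpha$, pick $x \in P_\alpha \setminus M$, and let $X_{\alpha+1} = \gen{X_\alpha \cup \{x\}}^+$. Here $\{x\}$ is free by Lemma~\ref{lem:free}(2).

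No map has index $0$. So in steps of either kind, the set $F \cup L$ of Proposition~\ref{prop:closure} is contained in $B \setminus P_0$. Thus $X_{\alpha+1} \subseteq M + \spn(B \setminus P_0)$, and this group misses $P_0 \setminus M$ by the independence of $B$. Together with $X_{\alpha+1} \cap M = X_\alpha$, this gives $X_{\alpha+1} \cap P_0 = X_\alpha \cap P_0$.

The finite powers of the resulting group $X$ are $\CDH$ as before. It is Baire, as it meets every $Y$ on our list. Its closed subspace $X \cap P_0 = X_1 \cap P_0$ is non-empty, countable and crowded, hence not Baire.
\end{proof}

\section{Finite powers}\label{sec:powers}

We now give up the group structure. By the \emph{plain recursion} we mean the one from the proof of Theorem~\ref{thm:main}, with $X_\alpha$ only required to be an invariant set, with $\gen{\cdot}$ in place of $\gen{\cdot}^+$, and with part (2) of Proposition~\ref{prop:closure} in place of part (1). We may restrict the arities of the requests, and we may insert $\cont$ many further tasks, provided that their treatment preserves the inductive requirements.

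The outcome is always a Bernstein set $X \subseteq \Ca$ such that $X^n$ is $\CDH$ for each admitted arity $n$. These powers are also homogeneous. Namely, given $d, e \in X^n$, there is by density some $c \in X^n$ such that each of $d+c$ and $c+e$ has distinct coordinates. If $D \subseteq X^n$ is countable and dense and contains $c$, $d$ and $e$, then the requests $(D,D,d,c)$ and $(D,D,c,e)$ both get fulfilled.

The further tasks serve to destroy unwanted maps, as in \cite[Section 4]{SchilhanWeinert} and \cite{Medini}. This technique goes back to Sierpi\'nski and Kuratowski, and it rests on the following.

\begin{fact}[Kuratowski, Lavrentiev; {\cite[Theorems 3.8 and 3.9]{Kechris}}]\label{fact:extend}
A continuous map from a subset of a Polish space to a Polish space extends continuously to a $G_\delta$ set. A homeomorphism between subsets of Polish spaces extends to a homeomorphism between $G_\delta$ sets.
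\end{fact}

Between two given Polish spaces, there are at most $\cont$ continuous partial maps with $G_\delta$ domain.

\subsection{Only the first power}

\begin{thm}\label{thm:square}
There is a homogeneous $\CDH$ Bernstein set $X \subseteq \Ca$ such that $X^n$ is not $\CDH$ for any $n \geq 2$.
\end{thm}

\begin{proof}
Run the plain recursion with requests of arity $1$ only, and put $Q = X_0$. The further tasks are the continuous maps $\varphi \colon Y \to \Ca$ such that $Y \subseteq \Ca^2$ is a $G_\delta$ set containing $Q^2$ and $\varphi$ is injective on $Q^2$. Suppose that $\varphi$ is the task at step $\alpha$. Say that $p = (x,y)$ and $p' = (x',y')$ in $Y$ are \emph{apart} if
$$x \neq x', \quad y \neq y' \quad \text{and} \quad |\varphi(p) + \varphi(p')| \notin \{0, |x+x'|, |y+y'|\}.$$

\begin{claim}
There is a Cantor set $K \subseteq Y$ any two distinct points of which are apart.
\end{claim}

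\begin{proof}
The norm is locally constant away from $0$, so being apart is an open relation on the Polish space $Y$. By the usual Cantor scheme, it suffices to find two points that are apart in any set $Y \cap (U \times U')$, with $U, U' \subseteq \Ca$ non-empty and open.

Choose $x, x' \in Q \cap U$ and $y, y' \in Q \cap U'$ with $|x+x'| = |y+y'| = r > 0$. The values of $\varphi$ at $(x,y)$, $(x',y)$ and $(x',y')$ are distinct. No three points of $\Ca$ have all their mutual distances equal to $r$, so two of these values have a distance $r' \notin \{0,r\}$. If they are the values at $(x,y)$ and $(x',y')$, then these points are apart. Otherwise the two arguments agree in one coordinate and have distance $r$ in the other. Move the common coordinate of one of them within $Q$, by a positive distance less than $r'$. If the move is small enough, we stay in $U \times U'$ and the distance between the values remains $r'$. The two points are then apart.
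\end{proof}

Let $\Gamma$ be the group of isometries of $\Ca$ generated by $\HH_\alpha$. For $g \in \Gamma$, $z \in Z_\alpha$ and $a \in X_\alpha$, each of the equations
$$x = g(z), \quad y = g(z), \quad \varphi(x,y) = a, \quad \varphi(x,y) = g(x), \quad \varphi(x,y) = g(y)$$
has at most one solution $(x,y) \in K$. There are fewer than $\cont$ equations, so some $(x,y) \in K$ solves none. Let $X_{\alpha+1} = X_\alpha \cup \Gamma x \cup \Gamma y$ and $Z_{\alpha+1} = Z_\alpha \cup \{\varphi(x,y)\}$. These sets are disjoint, and the first is invariant.

By Fact~\ref{fact:extend}, the resulting set $X$ admits no continuous map $X^2 \to X$ that is injective on $Q^2$. Now let $2 \leq n < \omega$. As $X$ is crowded, there is a countable dense $E \subseteq X^n$ on which the projection to the first coordinate is injective. If an autohomeomorphism $f$ of $X^n$ mapped $Q^n$ onto $E$, then for any $q \in Q$, the map $(x,y) \mapsto f(x,y,q,\dots,q)_0$ would be of the excluded kind.
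\end{proof}

\subsection{Only the large powers}

Lawrence \cite{Lawrence} constructed a rigid set of reals with a homogeneous square. The case $m = 2$ of the next theorem shows that the square can be $\CDH$ as well.

\begin{thm}\label{thm:rigid}
For every finite $m \geq 2$ there is a rigid Bernstein set $X \subseteq \Ca$ such that $X^n$ is not $\CDH$ for $1 \leq n < m$, while $X^n$ is homogeneous and $\CDH$ for $m \leq n < \omega$.
\end{thm}

\begin{proof}
Run the plain recursion with the requests of arity at least $m$. The further tasks are the homeomorphisms $f \colon Y \to Y'$ between dense $G_\delta$ subsets of $\Ca^n$, $1 \leq n < m$, for which
$$Y_f = \{ x \in Y : \ran x \not\subseteq \ran f(x) \}$$
is non-empty. Suppose that $f$ is the task at step $\alpha$. The set $Y_f$ is open in $Y$, so Lemma~\ref{lem:cantor} applies to $Y_f$ and $S_\alpha$. Let $K \subseteq Y_f$ be the Cantor set it provides and let $P_\alpha$ be the set of coordinates of points of $K$. Take a guard $M \supseteq Z_\alpha$ for $X_\alpha$ with respect to $\gen{P_\beta : \beta \leq \alpha}$ and $\HH_\alpha$. Distinct points of $K$ have disjoint ranges, so there is $x \in K$ such that $F = \ran x$ misses $M$. By Lemma~\ref{lem:free}(2), $F$ is free, and by Proposition~\ref{prop:closure}(2), $\gen{X_\alpha \cup F}$ misses $Z_\alpha$. Let $R = \ran f(x)$.

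\medskip

\underline{Case a}: There is $z \in R \setminus \gen{X_\alpha \cup F}$. Put $X_{\alpha+1} = \gen{X_\alpha \cup F}$ and $Z_{\alpha+1} = Z_\alpha \cup \{z\}$.

\medskip

\underline{Case b}: $R \subseteq \gen{X_\alpha \cup F}$. Put $X_{\alpha+1} = \gen{X_\alpha \cup R}$. This set is contained in $\gen{X_\alpha \cup F}$, so it misses $Z_\alpha$. Since $x \in Y_f$, there is $z \in F \setminus R$, and $z \notin X_{\alpha+1}$ by Proposition~\ref{prop:closure}(3). Put $Z_{\alpha+1} = Z_\alpha \cup \{z\}$.

\medskip

In both cases, exactly one of $x$ and $f(x)$ will belong to $X^n$. As $f$ is injective, it cannot extend a bijection of $X^n$ onto itself.

Now let $1 \leq n < m$ and let $g$ be an autohomeomorphism of $X^n$. By Fact~\ref{fact:extend} and the above, $\ran x \subseteq \ran g(x)$ for all $x \in X^n$. The same holds for $g^{-1}$, so $\ran g(x) = \ran x$. For $n = 1$ this says that $X$ is rigid. In general it gives $g[Q^n] = Q^n$ for every $Q \subseteq X$. Since $X$ has more than one countable dense subset, $X^n$ is not $\CDH$.
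\end{proof}

\section{Open questions}

Theorems~\ref{thm:square} and~\ref{thm:main} give homogeneous, completely Baire spaces whose first power failing to be $\CDH$ is $X^2$ and $X^\omega$, respectively. We have not been able to treat the exponents in between.

\begin{quest}[cf. \cite{Medini}]
Let $2 \leq n < \omega$. Is there, in $\ZFC$, a zero-dimensional space $X$ such that $X, \dots, X^n$ are $\CDH$ and $X^{n+1}$ is not?
\end{quest}

The displacement $\rho_h$ of a near-translation has a totally disconnected range. Among the homeomorphisms of a Euclidean space only the translations have this property, so Proposition~\ref{prop:family} has no direct analogue there.

\begin{quest}
Is there, in $\ZFC$, a $\CDH$ Bernstein subset of $\mathbb{R}^2$? Is there a $\CDH$ Bernstein subgroup of $\mathbb{R}$?
\end{quest}

Our last question leaves the metrizable setting. In \cite{HHvM}, a compact $\CDH$ space of uncountable weight is obtained by splitting the points of a suitable $\lambda$-set. One might try to split the points of a set of size $\cont$ built as above. The difficulty is that the homeomorphisms would have to pull the two halves of a split point apart, and maps lifted from $\Ca$ never do so.

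\begin{quest}[cf. \cite{HHvM}, \cite{HrusakvanMill}]
Is there, in $\ZFC$, a compact Hausdorff $\CDH$ space of weight $\cont$?
\end{quest}

\end{document}
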